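\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage[all]{xy}
\usepackage{hyperref}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\OL{\mathscr{O}}
\def\HH{\mathscr{H}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\BSL{\mathrm{BSL}}
\def\B{\mathrm{B}}
\def\Htw{\widetilde{H}}
\def\Hc{H^{\mathrm{cont}}}
\def\Yoon{Y_{\infty}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of Calegari's theorem on stable completed homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection{Introduction}

Fix a prime $p$ and a number field $F$ with ring of integers $\OL$, and put $\OL_p=\OL\otimes\Z_p$. Write $\Gamma_N$ for $\SL_N(\OL)$ and $\Gamma_N(p^m)$ for the kernel of $\Gamma_N\to\SL_N(\OL/p^m)$. At a fixed level, the mod-$p$ homology of $\Gamma_N(p^m)$ grows with $N$. This growth disappears on passing to the \emph{completed} homology
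$$\Htw_d(\SL_N,A):=\varprojlim_m H_d(\Gamma_N(p^m),A),\qquad A=\Z/p^r \text{ or } \Z_p.$$
Calegari and Emerton~\cite{CE} showed that these groups are independent of $N$ once $N$ is large, and Calegari~\cite{Cal} identified their stable value in terms of algebraic $K$-theory. To state his result, define $Y_m$ and $\Yoon$ by the homotopy fibre sequences
$$Y_m\to\BSL(\OL)^+\to\BSL(\OL/p^m)^+,\qquad \Yoon\to\BSL(\OL)^+\to\BSL(\OL_p)^+,$$
in which all groups are discrete. There are natural maps
$$\B\Gamma_N(p^m)\longrightarrow Y_m\longleftarrow\Yoon,$$
compatible with changes of $m$ and $N$. For a space $X$, set $\Hc_d(X,\Z_p):=\varprojlim_r H_d(X,\Z/p^r)$.

\begin{theorem}\label{theorem:main}
Let $d\ge0$ and $N\ge 3d+8$. For every $r\ge1$, the maps above induce isomorphisms
$$\begin{aligned}
\Htw_d(\SL_N,\Z/p^r)&\simeq\varprojlim_m H_d(Y_m,\Z/p^r)\simeq H_d(\Yoon,\Z/p^r),\\
\Htw_d(\SL_N,\Z_p)&\simeq\varprojlim_m \Hc_d(Y_m,\Z_p)\simeq\Hc_d(\Yoon,\Z_p).
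\end{aligned}$$
In particular, the groups on the left are stable in $N$. They are finitely generated over $\Z_p$, and $\SL_N(\OL_p)$ acts trivially on them.
\end{theorem}

We denote the stable groups by $\Htw_d(\SL,A)$. The isomorphisms are the main theorem of~\cite{Cal} (Theorem~1.17 there), and the remaining assertions are the theorem of Calegari and Emerton (\cite{Cal}, Theorem~0.1). The purpose of this paper is to give a short proof of both at once.

The proof in~\cite{Cal} starts from the theorem of~\cite{CE}. That theorem is obtained, in the arXiv version of~\cite{CE}, from Putman's central stability~\cite{Put}, the dimension theory of modules over noncommutative Iwasawa algebras, and Herzig's classification of the irreducible admissible mod-$p$ representations of $\GL_n(\Q_p)$. Another approach is suggested by work on excision in $K$-theory. Geisser and Hesselholt~\cite{GH} compare a tower of congruence subgroups of $\GL_\infty$ with the corresponding homotopy fibres, and Iwasa~\cite{Iwasa} proves stability for such towers in finite rank. These results apply to very general rings. Their proofs require the theory of Tor-unital pro-rings and, in finite rank, a long analysis of unions of triangular subgroups.

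None of these tools is used here. The first isomorphism in each line of Theorem~\ref{theorem:main} is deduced from van der Kallen's classical results at level one. The second is a local matter, which follows from Panin's theorem on the continuity of the $K$-theory of $p$-adic rings.

\medskip

The mechanism is already visible for the tower of groups $p^m\Z$. Each has first homology $\F_p$, but the transition maps are zero, so the tower is acyclic in the limit. For the same reason, completed homology cannot distinguish $\Gamma_{N-1}$ from the group obtained by adjoining a last row, or from the group obtained by adjoining a last column. A class coming from $\Gamma_{N-1}$ is therefore fixed by both the row and the column. Together these generate all elementary matrices. We turn this observation into an induction on $d$ with two steps:
\begin{itemize}
\item If completed homology is stable in degrees less than $d$, then the action in degree $d$ is trivial (Proposition~\ref{prop:trivial}).
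\item If the action is trivial in degrees at most $d$, then completed homology agrees in these degrees with that of the tower $\{Y_m\}$ (Proposition~\ref{prop:compare}). It is then stable, because $Y_m$ does not involve $N$.
\end{itemize}

We also include the arithmetic consequence in degree two (\cite{Cal}, Theorem~0.2). Let $w_F$ be the order of the group of roots of unity of $F$, and let $G_S$ be the Galois group over $F$ of the maximal extension unramified outside $p$ and $\infty$. The completed cohomology group $\Htw^2(\SL,\Q_p/\Z_p)$ is the Pontryagin dual of $\Htw_2(\SL,\Z_p)$.

\begin{theorem}\label{theorem:two}
The groups $\Htw^2(\SL,\Q_p/\Z_p)$ and $H^1(G_S,\Q_p/\Z_p(-1))$ are isomorphic up to finite groups, and they are isomorphic when $p\nmid w_F\,|K_2(\OL)|$. For $F=\Q$ and $p\ge3$, one has $\Htw_2(\SL,\Z_p)\simeq\Z_p$ and $\Htw^2(\SL,\Q_p/\Z_p)\simeq\Q_p/\Z_p$.
\end{theorem}

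\subsection{Acknowledgements}
The individual steps have precedents, and all are proved below. Lemma~\ref{lemma:affine} is a computation from \S5 of~\cite{CE}. The row-and-column argument of Lemma~\ref{lemma:fixed} goes back to Suslin and Wodzicki~\cite{SW}, and appears for towers, with $N=\infty$, in Proposition~1.3 of~\cite{GH}. Proposition~\ref{prop:compare} is a finite-rank version of Lemma~1.2 of~\cite{GH}. The spectral sequence in Proposition~\ref{prop:trivial} is Quillen's; it was applied to congruence subgroups in~\cite{Charney,Put}, and to the whole tower in Lemma~5.8 of~\cite{CE}. The deduction of Theorem~\ref{theorem:two} follows~\cite{Cal}.

What we add is the way these steps close up into a single induction in finite rank. The row-and-column argument replaces the representation theory of~\cite{CE}, and no separate proof of stability is needed.

\section{Congruence Subgroups}

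\subsection{Towers}
Homology is taken with coefficients in $\F_p$ unless others are displayed. A \emph{tower} is an inverse system $V=\{V_m\}_{m\ge1}$ of abelian groups, and maps of towers are levelwise. A tower is \emph{null} if, for every $m$, some transition map $V_{m'}\to V_m$ is zero. Null towers are closed under subobjects, quotients and extensions, so one may compute with exact sequences and first-quadrant spectral sequences modulo null towers. A map with null kernel and cokernel is a \emph{pro-isomorphism}. It induces an isomorphism on inverse limits.

An action of a group on $V$ is \emph{pro-trivial} if, for every $m$, the image of some transition map $V_{m'}\to V_m$ is fixed pointwise. Equivalently, $IV$ is null, where $I$ is the augmentation ideal.

For a subgroup $\Delta\subset\Gamma_N$, put
$$\Delta(p^m):=\Delta\cap\Gamma_N(p^m),\qquad \HH_q(\Delta):=\{H_q(\Delta(p^m))\}_m.$$
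The group $\Delta$ acts on $\HH_q(\Delta)$ by conjugation.

\subsection{Unimodular Sequences}
For a commutative ring $R$, let $W_N(R)$ be the semi-simplicial set whose $s$-simplices are the sequences $(v_0,\dots,v_s)$ in $R^N$ which form a basis of a direct summand. The rings $\OL$ and $\OL/p^m$ have stable rank at most $2$, so Theorems~2.6 and~5.6 of~\cite{vdK} give the following. (For the second part, see also Theorem~C of~\cite{PutTwisted} and its version for $\SL_N$.)

\begin{theorem}[van der Kallen]\label{theorem:vdK}
Let $R=\OL$ or $\OL/p^m$.
\begin{enumerate}
\item $W_N(R)$ is $(N-3)$-connected.
\item $H_i(\SL_N(R),\Z)\to H_i(\SL(R),\Z)$ is an isomorphism for $N\ge2i+4$.
\end{enumerate}
\end{theorem}

Let $1\le k<N$. Stably free modules over these rings are free, so $\SL_N(R)$ acts transitively on $W_N(R)_{k-1}$. The stabilizer in $\Gamma_N$ of the sequence of the last $k$ standard basis vectors is
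$$P_k=\begin{pmatrix}\Gamma_{N-k}&0\\ *&1_k\end{pmatrix}=\Gamma_{N-k}\ltimes U_k,\qquad U_k\simeq\OL^{k(N-k)}.$$
Since $\OL/p^m$ is a product of local rings, $\SL_n(\OL/p^m)$ is generated by elementary matrices for every $n$. Hence $\Gamma_N$ surjects onto $\SL_N(\OL/p^m)$, and $P_k$ surjects onto the corresponding stabilizer. Thus
\begin{equation}\label{eq:orbits}
W_N(\OL)_{k-1}=\Gamma_N/P_k,\qquad W_N(\OL/p^m)_{k-1}=\Gamma_N/P_k\Gamma_N(p^m).
\end{equation}

\subsection{Rows and Columns}

\begin{lemma}\label{lemma:affine}
The retraction $\HH_q(P_k)\to\HH_q(\Gamma_{N-k})$ is a pro-isomorphism for all $q$. Hence so is its section $\HH_q(\Gamma_{N-k})\to\HH_q(P_k)$.
\end{lemma}

\begin{proof}
We have $P_k(p^m)=\Gamma_{N-k}(p^m)\ltimes p^mU_k$ and $H_j(p^mU_k)=\wedge^j(p^mU_k/p^{m+1}U_k)$. For $j>0$, the transition maps on these groups vanish. So in the Hochschild--Serre spectral sequence every row except the bottom one is null.
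\end{proof}

\begin{lemma}\label{lemma:fixed}
Let $N\ge2$ and $d\ge0$. For every $m$, there is an $m'\ge m$ such that $\Gamma_N$ fixes pointwise the image $J$ of
$$H_d(P_1(p^{m'}))\longrightarrow H_d(\Gamma_N(p^m)).$$
\end{lemma}

\begin{proof}
Write $\HH_d(P_1)=\HH_d(\Gamma_{N-1})\oplus V$, where $V$ is the kernel of the retraction. By Lemma~\ref{lemma:affine}, we may choose $m'$ so that $V_{m'}\to V_m$ is zero. Then $V_{m'}$ maps to zero in $H_d(\Gamma_N(p^m))$, and so $J$ is also the image of $H_d(\Gamma_{N-1}(p^{m'}))$.

The retraction $P_1\to\Gamma_{N-1}$ is unchanged by conjugation by $u\in U_1$. Hence $ux-x\in V_{m'}$ for every $x\in H_d(P_1(p^{m'}))$, and therefore $U_1$ fixes $J$ pointwise. The automorphism $g\mapsto{}^tg^{-1}$ preserves $\Gamma_{N-1}(p^{m'})$ and $\Gamma_N(p^m)$, so it carries $J$ onto itself. It follows that the transposed group ${}^tU_1$ also fixes $J$ pointwise.

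The groups $U_1$ and ${}^tU_1$ contain the elementary matrices $e_{Nj}(a)$ and $e_{iN}(a)$, and $[e_{iN}(a),e_{Nj}(1)]=e_{ij}(a)$ for distinct $i,j<N$. So the subgroup they generate surjects onto $\SL_N(\OL/p^m)$, through which the action on $H_d(\Gamma_N(p^m))$ factors.
\end{proof}

\subsection{Triviality of the Action}

\begin{prop}\label{prop:trivial}
Let $N\ge d+3$. Suppose that $\HH_q(\Gamma_{N-k})\to\HH_q(\Gamma_N)$ is a pro-isomorphism whenever $q<d$ and $1\le k\le d-q+2$. Then $\Gamma_N$ acts pro-trivially on $\HH_d(\Gamma_N)$.
\end{prop}

\begin{proof}
Put $\Lambda_m=\Gamma_N(p^m)$, $W=W_N(\OL)$ and $W^{(m)}=W_N(\OL/p^m)$. Both $W$ and $W^{(m)}$ are $d$-connected, by Theorem~\ref{theorem:vdK}. The action of $\Lambda_m$ on $W$ gives a tower of spectral sequences with
$$E^1_{s,q}=H_q(\Lambda_m,\F_p[W_s]),$$
whose abutment in total degree $d$ is $H_d(\Lambda_m)$. Since $\Lambda_m$ acts trivially on $W^{(m)}$, reduction modulo $p^m$ gives a map of complexes
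$$\rho:E^1_{\bullet,q}\longrightarrow H_q(\Lambda_m)\otimes\F_p[W^{(m)}_\bullet].$$

Let $s\le d+1$. By~\eqref{eq:orbits} and Shapiro's lemma, the component $\rho_s$ is obtained from the natural map
$$H_q(P_{s+1}(p^m))\longrightarrow H_q(\Lambda_m)$$
by inducing from $P_{s+1}\Lambda_m/\Lambda_m$ to $\Gamma_N/\Lambda_m$. The transition maps on the induced modules send $\gamma\otimes x$ to $\gamma\otimes x'$, where $x'$ is the image of $x$. So induction, which is exact, also preserves null towers. Lemma~\ref{lemma:affine} and the hypothesis now show that $\rho_s$ is a pro-isomorphism when $q<d$ and $s\le d-q+1$. For $0\le q<d$, the tower $E^2_{d-q,q}$ is therefore pro-isomorphic to
$$\{H_q(\Lambda_m)\otimes H_{d-q}(W^{(m)})\}_m=0.$$

Consequently the edge map $E^1_{0,d}\to H_d(\Lambda_m)$ has null cokernel. Its image $L_m$ is spanned by the $\Gamma_N$-translates of the image of $H_d(P_1(p^m))$. Given $m$, take $m'$ as in Lemma~\ref{lemma:fixed}, and then take $m''$ such that $H_d(\Lambda_{m''})$ maps into $L_{m'}$. The image of $H_d(\Lambda_{m''})$ in $H_d(\Lambda_m)$ lies in the span of the translates of $J$, and this span is $J$. So that image is fixed by $\Gamma_N$.
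\end{proof}

\section{Homotopy}

\subsection{Comparison with \texorpdfstring{$Y_m$}{Ym}}
For $R=\OL$, $\OL/p^m$ or $\OL_p$, the group $\SL(R)$ is generated by elementary matrices; for $\OL$ this is the theorem of Bass, Milnor and Serre~\cite{BMS}. So $\BSL(R)^+$ is simply connected, with homotopy groups $K_i(R)$ for $i\ge2$, and it is naturally an infinite loop space. We use a functorial plus construction, and write $H_j(X,X')$ for the relative homology of a map $X'\to X$.

\begin{prop}\label{prop:compare}
Let $N\ge2d+8$, and suppose that $\Gamma_N$ acts pro-trivially on $\HH_q(\Gamma_N)$ for all $q\le d$. Then the tower
$$C_j:=\{H_j(Y_m,\B\Gamma_N(p^m))\}_m$$
is null for $j\le d+1$.
\end{prop}

\begin{proof}
Put $G_m=\SL_N(\OL/p^m)$. Define $X_m$ by requiring the lower right square of the following diagram of fibre sequences to be a homotopy pullback:
$$\xymatrix@R=6mm{
\B\Gamma_N(p^m)\ar[r]\ar[d]&\B\Gamma_N\ar[r]\ar[d]&\B G_m\ar@{=}[d]\\
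Y_m\ar[r]\ar@{=}[d]&X_m\ar[r]\ar[d]&\B G_m\ar[d]\\
Y_m\ar[r]&\BSL(\OL)^+\ar[r]&\BSL(\OL/p^m)^+.}$$
The bottom base is simply connected, so $G_m$ acts trivially on $H_*(Y_m)$.

By Theorem~\ref{theorem:vdK}, the groups $H_i(\BSL(\OL/p^m)^+,\B G_m)$ and $H_i(\BSL(\OL)^+,\B\Gamma_N)$ vanish for $i\le d+2$. The relative Serre spectral sequence of the lower two rows gives $H_i(\BSL(\OL)^+,X_m)=0$ for $i\le d+2$. The exact sequence of the middle column then gives $H_i(X_m,\B\Gamma_N)=0$ for $i\le d+1$. Thus the spectral sequence of the upper two rows,
$$H_i(G_m,C_{j,m})\Longrightarrow H_{i+j}(X_m,\B\Gamma_N),$$
converges to zero in total degrees at most $d+1$.

Let $j\le d+1$, and assume inductively that $C_i$ is null for $i<j$. Write $I$ for the augmentation ideal of $\F_p[\Gamma_N]$. All differentials into position $(0,j)$ come from null towers, so $E^2_{0,j}=C_j/IC_j$ is null. So is $IC_j/I^2C_j$, being a quotient of $I\otimes(C_j/IC_j)$. Finally, consider the equivariant exact sequence
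$$\{H_j(Y_m)\}_m\longrightarrow C_j\longrightarrow\HH_{j-1}(\Gamma_N).$$
The action on the right is pro-trivial, so for large $m'$ the transition map carries $IC_{j,m'}$ into the image of $H_j(Y_m)$. That image is killed by $I$. Hence $I^2C_j$ is null, and therefore $C_j$ is null.
\end{proof}

\begin{corr}\label{corr:induction}
If $N\ge3d+8$, then $C_j$ is null for $j\le d+1$. In particular, $\HH_d(\Gamma_N)\to\{H_d(Y_m)\}_m$ is a pro-isomorphism.
\end{corr}

\begin{proof}
We use induction on $d$. If $q<d$ and $1\le k\le d-q+2$, then
$$N-k\ge 2d+q+6\ge3q+8.$$
By induction, $\HH_q(\Gamma_{N-k})$ and $\HH_q(\Gamma_N)$ both map pro-isomorphically to $\{H_q(Y_m)\}_m$, so the map between them is a pro-isomorphism. This verifies the hypothesis of Proposition~\ref{prop:trivial} in every degree up to $d$. (For $d=0$, that hypothesis is empty.) Now apply Proposition~\ref{prop:compare}.
\end{proof}

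\subsection{Comparison with \texorpdfstring{$\Yoon$}{Y-infinity}}
We use the main theorem of~\cite{Panin} in the following form.

\begin{theorem}[Panin]\label{theorem:panin}
Let $R$ be the ring of integers of a finite extension of $\Q_p$. For $i\ge1$, the group $K_i(R;\Z/p)$ is finite, and it maps isomorphically to $\varprojlim_m K_i(R/p^m;\Z/p)$.
\end{theorem}

\begin{lemma}\label{lemma:cont}
For every $j$, the map from the constant tower $H_j(\Yoon)$ to $\{H_j(Y_m)\}_m$ is a pro-isomorphism.
\end{lemma}

\begin{proof}
Let $Z_m$ be the homotopy fibre of $\BSL(\OL_p)^+\to\BSL(\OL/p^m)^+$, so that we have a tower of fibre sequences $\Yoon\to Y_m\to Z_m$. The $Z_m$ form a tower of loop spaces. They are simply connected, because $K_2(\OL_p)\to K_2(\OL/p^m)$ is surjective ($SK_1$ of a radical ideal vanishes). For $i\ge2$, the group $\pi_i(Z_m)$ is the relative group $K_i(\OL_p,p^m)$. By the Serre spectral sequence, it is enough to show that $\{H_j(Z_m)\}_m$ is null for $j>0$. We shall show that the $p$-th power map $\phi$ of $Z_m$ acts on this tower both as a pro-isomorphism and nilpotently.

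The groups $K_i(\OL/p^m;\Z/p)$ are finite, and a tower of finite groups with zero limit is null. Theorem~\ref{theorem:panin}, applied to each factor of $\OL_p$, thus shows that $\{K_i(\OL_p,p^m;\Z/p)\}_m$ is null for $i\ge1$. By the universal coefficient sequence, multiplication by $p$ is a pro-isomorphism of each tower $\{\pi_i(Z_m)\}_m$. A map of towers of simply connected spaces which is a pro-isomorphism on all homotopy groups is a pro-isomorphism on homology (\cite{BK}, Chapter~III, \S3). So $\phi_*$ is a pro-isomorphism.

Now $H_*(Z_m)$ is a connected graded Hopf algebra over $\F_p$. In its convolution ring, write $\mathrm{id}=e+\iota$, where $e$ is the unit and $\iota$ is the projection onto positive degrees. Then
$$\phi_*^n=\mathrm{id}^{*p^n}=e+\iota^{*p^n},$$
and $\iota^{*k}$ vanishes in degrees less than $k$. So $\phi_*^n$ is zero on $H_j(Z_m)$ for $0<j<p^n$ and all $m$.
\end{proof}

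\subsection{Proof of Theorem~\ref{theorem:main}}
By Corollary~\ref{corr:induction} and Lemma~\ref{lemma:cont}, the towers
$$\{H_j(Y_m,\B\Gamma_N(p^m))\}_m\quad(j\le d+1),\qquad\{H_j(Y_m,\Yoon)\}_m\quad(\text{all }j)$$
are null. By induction on $r$ and the exact coefficient sequence, the same is true with coefficients in $\Z/p^r$. Hence both maps in
$$\{H_d(\Gamma_N(p^m),\Z/p^r)\}_m\longrightarrow\{H_d(Y_m,\Z/p^r)\}_m\longleftarrow H_d(\Yoon,\Z/p^r)$$
are pro-isomorphisms. Taking limits over $m$ gives the first line of the theorem. The integral homology of an arithmetic group is finitely generated in each degree~\cite{BS}, so
$$H_d(\Gamma_N(p^m),\Z_p)=\varprojlim_rH_d(\Gamma_N(p^m),\Z/p^r).$$
The second line thus follows from the first on taking the limit over $r$ and interchanging the two inverse limits.

These isomorphisms are compatible with $\Gamma_N\subset\Gamma_{N+1}$, which gives stability. The maps to the homology of $Y_m$ are $\SL_N(\OL/p^m)$-equivariant for the trivial action on the target, so the action of $\SL_N(\OL_p)$ is trivial. Lastly, Lemma~\ref{lemma:cont} shows that $\Htw_d(\SL_N,\F_p)\simeq H_d(\Yoon)$ injects into $H_d(Y_m)$ for large $m$. This injection factors through the finite group $H_d(\Gamma_N(p^m))$, so $\Htw_d(\SL_N,\F_p)$ is finite. By induction on $r$, so is $H_d(\Yoon,\Z/p^r)$. The compact $\Z_p$-module $M=\Htw_d(\SL_N,\Z_p)$ satisfies $M/pM\subset\Htw_d(\SL_N,\F_p)$, and is therefore finitely generated by Nakayama's lemma.\hfill$\qed$

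\begin{remark}
Lemma~\ref{lemma:affine} uses the fact that the level is divisible by every prime of $F$ above $p$. The argument as written therefore does not cover the partially completed groups of \S4 of~\cite{Cal}.
\end{remark}

\subsection{Proof of Theorem~\ref{theorem:two}}
We recall the description of $K_2$ and $K_3$ by Galois cohomology (\cite{Weibel}, Theorems~61 and~70; \cite{HM}, Theorem~A). For $p$ odd and $i=1,2$, there are isomorphisms
$$K_{4-i}(\OL)\otimes\Z_p\simeq H^i(G_S,\Z_p(2)),\qquad K_{4-i}(\OL_p;\Z_p)\simeq\prod_{v|p}H^i(F_v,\Z_p(2)),$$
under which the map induced by $\OL\to\OL_p$ is the localization map $\lambda_i$. For $p=2$, this holds up to finite groups. All of these $\Z_p$-modules are finitely generated, and they are finite for $i=2$.

Let $\pi_1$ and $\pi_2$ be the first two homotopy groups of the $p$-completion of the connected infinite loop space $\Yoon$, and put $T=H^1(G_S,\Q_p/\Z_p(-1))^\vee$. The homotopy sequence of the fibration defining $\Yoon$ and the Poitou--Tate sequence (\cite{Milne}, Theorem~I.4.10) give exact sequences
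$$0\to\operatorname{coker}\lambda_1\to\pi_2\to\ker\lambda_2\to0,\qquad
0\to\operatorname{coker}\lambda_1\to T\to\ker\lambda_2\to0,$$
together with
$$\pi_1\simeq\operatorname{coker}\lambda_2\simeq H^0(G_S,\Q_p/\Z_p(-1))^\vee,$$
again up to finite groups if $p=2$. In particular, $\pi_1$ is finite, and it vanishes if $p\nmid w_F$.

Completion does not change homology modulo $p^r$, and $\pi_1$ acts trivially on $\pi_2$. So the spectral sequence of the universal cover gives an exact sequence
$$H_3(\pi_1,\Z/p^r)\to\pi_2/p^r\to H_2(\Yoon,\Z/p^r)\to H_2(\pi_1,\Z/p^r)\to0.$$
Passing to the limit and applying Theorem~\ref{theorem:main}, we obtain a map $\pi_2\to\Htw_2(\SL,\Z_p)$ of finitely generated $\Z_p$-modules whose kernel and cokernel are killed by $|\pi_1|$. Thus $\Htw_2(\SL,\Z_p)$, $\pi_2$, $\operatorname{coker}\lambda_1$ and $T$ all agree up to finite groups. If $p\nmid w_F\,|K_2(\OL)|$, then $p$ is odd and $\pi_1=\ker\lambda_2=0$, so all four are isomorphic. Dualizing proves the first sentence of the theorem.

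Finally, let $F=\Q$ and $p\ge3$. Since $w_\Q=|K_2(\Z)|=2$, we have $\Htw_2(\SL,\Z_p)\simeq\operatorname{coker}\lambda_1$. The source of $\lambda_1$ is finite, because $K_3(\Z)$ is finite. Its target has rank one, by the local Euler characteristic formula. For $G=G_S$ or the absolute Galois group of $\Q_p$, the torsion subgroup of $H^1(G,\Z_p(2))$ is $H^0(G,\Q_p/\Z_p(2))$. These two groups of invariants coincide, since in both cases the cyclotomic character has image $\Z_p^\times$. So the image of $\lambda_1$ is exactly the torsion subgroup, and $\operatorname{coker}\lambda_1\simeq\Z_p$.\hfill$\qed$

\begin{thebibliography}{BMS67}

\bibitem[BMS67]{BMS}
H.~Bass, J.~Milnor and J.-P.~Serre, \emph{Solution of the congruence subgroup problem for $\mathrm{SL}_n$ $(n\ge3)$ and $\mathrm{Sp}_{2n}$ $(n\ge2)$}, Publ. Math. IH\'ES \textbf{33} (1967), 59--137.

\bibitem[BS73]{BS}
A.~Borel and J.-P.~Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. \textbf{48} (1973), 436--491.

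\bibitem[BK72]{BK}
A.~K.~Bousfield and D.~M.~Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[Cal15]{Cal}
F.~Calegari, \emph{The stable homology of congruence subgroups}, Geom. Topol. \textbf{19} (2015), 3149--3191. Numbering as in arXiv:1311.5190.

\bibitem[CE16]{CE}
F.~Calegari and M.~Emerton, \emph{Homological stability for completed homology}, Math. Ann. \textbf{364} (2016), 1025--1041. Numbering as in arXiv:1311.5183, entitled \emph{Hecke operators on stable cohomology}.

\bibitem[Cha84]{Charney}
R.~Charney, \emph{On the problem of homology stability for congruence subgroups}, Comm. Algebra \textbf{12} (1984), 2081--2123.

\bibitem[GH06]{GH}
T.~Geisser and L.~Hesselholt, \emph{Bi-relative algebraic $K$-theory and topological cyclic homology}, Invent. Math. \textbf{166} (2006), 359--395. Numbering as in arXiv:math/0409122.

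\bibitem[HM03]{HM}
L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of local fields}, Ann. of Math. \textbf{158} (2003), 1--113.

\bibitem[Iwa16]{Iwasa}
R.~Iwasa, \emph{Homology pro stability for Tor-unital pro rings}, arXiv:1610.04998.

\bibitem[vdK80]{vdK}
W.~van der Kallen, \emph{Homology stability for linear groups}, Invent. Math. \textbf{60} (1980), 269--295.

\bibitem[Mil06]{Milne}
J.~S.~Milne, \emph{Arithmetic duality theorems}, second edition, BookSurge, 2006.

\bibitem[Pan87]{Panin}
I.~A.~Panin, \emph{On a theorem of Hurewicz and $K$-theory of complete discrete valuation rings}, Math. USSR-Izv. \textbf{29} (1987), 119--131.

\bibitem[Put15]{Put}
A.~Putman, \emph{Stability in the homology of congruence subgroups}, Invent. Math. \textbf{202} (2015), 987--1027.

\bibitem[Put21]{PutTwisted}
A.~Putman, \emph{A new approach to twisted homological stability, with applications to congruence subgroups}, arXiv:2109.14015.

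\bibitem[SW92]{SW}
A.~A.~Suslin and M.~Wodzicki, \emph{Excision in algebraic $K$-theory}, Ann. of Math. \textbf{136} (1992), 51--122.

\bibitem[Wei05]{Weibel}
C.~Weibel, \emph{Algebraic $K$-theory of rings of integers in local and global fields}, Handbook of $K$-theory, Springer, 2005, 139--190.

\end{thebibliography}

\end{document}
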